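# The Euler Limit of the Euler-α and Second-Grade Fluid Equations with No-Slip Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\alpha\to0$ of the Euler-α and second-grade fluid equations in bounded domains with no-slip walls. In three dimensions, we prove existence on a time interval independent of $\alpha$, and convergence to the Euler flow at the sharp rate $\alpha^{1/2}$. This holds locally in time for all analytic data in analytic domains. With explicitly prepared data, it also holds on any compact time interval on which the Euler flow is smooth, provided its vorticity is tangent to the wall. In two dimensions, we prove unconditional convergence whenever the viscosity satisfies $\nu=o(\alpha)$, and we establish Kato's criterion in all remaining regimes.

## 1. Introduction

Regularizations of the Euler equations usually need more boundary conditions than the Euler equations accept, so removing the regularization creates a boundary layer. We consider this problem for the α-models. Throughout, $\Omega\subset\mathbb R^n$ $(n=2,3)$ is smooth, bounded and simply connected, $0<\alpha\le1$ and $\nu\ge0$. The equations are
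$$\partial_t m+u\cdot\nabla m+(\nabla u)^Tm+\nabla p=\nu\Delta u,\qquad m=u-\alpha^2\Delta u,\tag{1.1}$$
$$\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0^\alpha,\tag{1.2}$$
where $(\nabla u)^Tm=\sum_jm_j\nabla u_j$. They describe a second-grade fluid. For $\nu=0$ they are the Euler-α, or inviscid Camassa–Holm, equations [9]. We write $\bar u$ for the solution of the Euler equations that is tangent to $\partial\Omega$ and has datum $u_0$.

In three dimensions, the classical existence time for (1.1)–(1.2) depends on $\alpha$. A uniform time and convergence to $\bar u$ were obtained in the whole space by Linshiz and Titi [15], and under Navier slip conditions by Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes [5]. The no-slip case is stated as open in [5] and in [3]. A Dirichlet result was announced in the preprint [25], which predates [3]. To our knowledge its published version treats periodic conditions, and we do not use it. By the trace theorem, a family converging to $\bar u$ cannot be bounded in any $H^s$ with $s>1/2$, unless $\bar u$ vanishes on the wall.

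In two dimensions, Lopes Filho, Nussenzveig Lopes, Titi and Zang proved convergence for $\nu=0$ [16] and for $\nu=O(\alpha^2)$ [17]. They also obtained criteria of Kato type [10] for $\alpha^2\ll\nu=O(\alpha^{6/5})$ and for $\alpha=O(\nu^{3/2})$, with no result in between. You and Zang [24] reached $\nu=o(\alpha^{4/3})$ in exterior domains. See [4] for rough vorticity and [23] for radial flows.

Our main results answer the three-dimensional question for two classes of data. Theorem 3.1 covers all analytic data in analytic domains, with $\nu=O(\alpha^2)$. Theorem 3.3 covers every smooth Euler flow whose vorticity is tangent to the wall, with $\nu=O(\alpha^4)$ and no smallness of the time interval. Both include $\nu=0$. Non-analytic flows whose vortex lines cross the wall are not covered, and Remark 2 exhibits an instability that obstructs uniform estimates for general data of finite regularity. In the plane, Theorem 4.1 gives convergence for $\nu=o(\alpha)$, and Theorem 4.2 closes the gap left in [17].

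The starting point is a cancellation used by Gan, Lin and Tong [7] for the viscous Camassa–Holm equations with fractional diffusion. They move the Stokes operator past a transport term by means of
$$X\cdot\nabla\nabla\pi+(\nabla X)^T\nabla\pi=\nabla(X\cdot\nabla\pi),\tag{1.3}$$
with $X$ the velocity and $\pi$ the Stokes pressure. We apply (1.3) repeatedly, along a fixed family of divergence-free fields tangent to the wall. The pressure disappears at every order, which yields conormal estimates for the no-slip filter that are uniform in $\alpha$.

Several other tools are borrowed. Conormal spaces were used for related limits in [19, 5], and tangential Lie derivatives in [14]. Our majorant series are close to the generator functions of [8]. The two classes of data are suggested by the Navier–Stokes results [21, 20, 18].

Section 2 collects the linear estimates. Section 3 treats three dimensions, and Section 4 treats two.

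## 2. Preliminaries

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, and $\mathcal P$ the projection onto $H$. Let $A=-\mathcal P\Delta$ be the no-slip Stokes operator, and put $R=(1+\alpha^2A)^{-1}$. We use the classical estimates
$$\|u\|_{H^{k+2}}\le C\|Au\|_{H^k},\qquad \|f\|_{H^1}\le C\|\operatorname{curl}f\|\quad(f\in H),\qquad \|h\|_{L^2(\partial\Omega)}^2\le C\|h\|\|h\|_{H^1}.\tag{2.1}$$

Set $v=(1+\alpha^2A)u$, $\omega=\operatorname{curl}u$, $q=\operatorname{curl}v=\omega-\alpha^2\Delta\omega$, and $\lambda=\nu/\alpha^2$. With $\mathcal B(f,h)=\mathcal P(f\times\operatorname{curl}h)$, the system becomes
$$\partial_tv=\mathcal B(u,v)+\lambda(u-v),\qquad u=Rv.\tag{2.2}$$
Consequently,
$$\partial_tq+u\cdot\nabla q=q\cdot\nabla u+\lambda(\omega-q),\tag{2.3}$$
where $q\cdot\nabla u$ is absent if $n=2$.

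For fixed $\alpha,\nu$ we use the standard local theory (see [6, 22, 17]). A datum $v(0)\in H\cap H^1$ gives a unique maximal solution $v\in C([0,T^*);H^1)$. It is smooth if the datum is, it continues while $\|v\|_{H^1}$ stays bounded, and it is global if $n=2$. For the persistence of smoothness, write $v=\mathcal P\xi$, where $\partial_t\xi+u\cdot\nabla\xi+(\nabla u)^T\xi=\lambda(u-\xi)$, and use inductively
$$\tfrac d{dt}\|\xi\|_{H^k}\le C_{\alpha,\nu,k}\big(1+\|v\|_{H^{\max(1,k-1)}}\big)\|\xi\|_{H^k}.$$

The first lemma refines the relative energy argument of [16, 17]. As in [11], the decisive quantity is the shear on the wall.

**Lemma 2.1.** *Let $\bar u\in C([0,T];H^3)\cap C^1([0,T];H^2)$, and suppose $u$ exists on $[0,T_1]\subset[0,T]$. Put $\tau=(\alpha+\nu/\alpha)^{1/2}$ and*
$$E(t)=\sup_{[0,t]}\big(\|u-\bar u\|^2+\alpha^2\|\nabla u\|^2\big)+\nu\int_0^t\|\nabla u\|^2,\qquad S=\sup_{[0,T_1]}\alpha^2\|q\|^2+\nu\int_0^{T_1}\|q\|^2.$$
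*Then $E(T_1)\le C\big(E(0)+\tau^2+\tau S^{1/2}\big)$, where $C=C(\Omega,\bar u,T)$.*

*Proof.* Let $w=u-\bar u$ and $\phi=\bar u-z$, where $z(t)\in H$ is as regular as $\bar u$. Test (1.1) with $u-\phi$ and use the Euler equations. Since $u\cdot\nabla\phi-\phi\cdot\nabla u$ vanishes on $\partial\Omega$, we obtain
$$\begin{aligned}&\frac d{dt}\Big[\tfrac12\|w\|^2+\tfrac{\alpha^2}2\|\nabla u\|^2+(u,z)+\alpha^2(\Delta u,\phi)\Big]+\nu\|\nabla u\|^2\\&\quad=-(w,w\cdot\nabla\bar u)+(u,\partial_tz+u\cdot\nabla z)+(\Delta u,\alpha^2\partial_t\phi-\nu\phi)-\alpha^2J,\end{aligned}\tag{2.4}$$
where $J=(\nabla u,\nabla(u\cdot\nabla\phi-\phi\cdot\nabla u))$. Because $(\nabla u,\phi\cdot\nabla\nabla u)=0$,
$$|J|\le C\int_\Omega|\nabla u|\big(|\nabla u||\nabla\phi|+|u||\nabla^2\phi|\big).\tag{2.5}$$

Take $z=0$, so that $|J|\le C\|\nabla u\|^2$. Since $\alpha^2Au=v-u$, (2.1) gives $\alpha^2\|u\|_{H^3}\le C(\|q\|+\|\nabla u\|)$. Hence
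$$\|\nabla u\|_{L^2(\partial\Omega)}\le C\|u\|_{H^1}^{3/4}\|u\|_{H^3}^{1/4}\le C\alpha^{-1/2}(\|\nabla u\|+\|q\|).$$
By Green's formula, the last expression also bounds $|(\Delta u,\bar u)|$ and $|(\Delta u,\partial_t\bar u)|$. Integrating (2.4) therefore gives
$$E(t)\le CE(0)+C\tau(E(t)+S)^{1/2}+C\int_0^tE.$$
The inequalities of Young and Gronwall finish the proof. ∎

For the rest of this section $n=3$, and all functions are smooth on $\overline\Omega$. Let $-\Delta\rho=1$ with $\rho|_{\partial\Omega}=0$, and write $N=\nabla\rho$ and $f_N=f\cdot N$. Then $\rho$ is comparable to the distance to the wall, and $g=(|N|^2+\rho)^{-1}$ is smooth. A *coefficient* means a smooth function determined by $\Omega$ alone. If $\partial\Omega$ is analytic, then $\rho$ and the coefficients below are analytic on $\overline\Omega$.

Let $X_1,\dots,X_{12}$ be the fields $\nabla(\rho\varphi)\times e_j$, with $\varphi\in\{1,x_1,x_2,x_3\}$ and $j=1,2,3$. Put $Z_i=X_i\cdot\nabla$. Each $X_i$ lies in $H$, and $Z_i\rho=c_i\rho$ for a coefficient $c_i$. The components of $N\times\nabla$ and $\rho\nabla$ are combinations of the $Z_i$. Lagrange's identity thus gives, for any field $f$,
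$$f\cdot\nabla=\sum_i\ell_i(f)Z_i+g\,f_N\,N\cdot\nabla,\tag{2.6}$$
where the $\ell_i$ are linear forms with coefficient entries. If $\operatorname{div}f=0$, then
$$\begin{gathered}\nabla f_N\text{ and }(\operatorname{curl}f)_N\text{ are combinations of }f\text{ and the }Z_if,\\ |\nabla f|\le C\Big(|\operatorname{curl}f|+|f|+\sum_i|Z_if|\Big).\end{gathered}\tag{2.7}$$
Indeed, $(\operatorname{curl}f)_N=(N\times\nabla)\cdot f$. For the other claims, (2.6) reduces $\nabla$ to $N\cdot\nabla$, and we use
$$N_iN_j\partial_if_j=N_i(N_j\partial_i-N_i\partial_j)f_j,\qquad N\cdot\nabla f=\nabla f_N-f\cdot\nabla N-N\times\operatorname{curl}f.$$

For a word $\gamma=(i_1,\dots,i_k)$, let $Z^\gamma=Z_{i_1}\cdots Z_{i_k}$ and $|\gamma|=k$. For $0<\varepsilon\le1$ define
$$\|f\|_k=\sum_{|\gamma|\le k}\|Z^\gamma f\|,\qquad \|f\|_{k,\infty}=\sum_{|\gamma|\le k}\|Z^\gamma f\|_{L^\infty},$$
$$|f|_{k,\varepsilon}=\sum_{|\gamma|\le k}\big(\varepsilon^{-1/2}\|Z^\gamma f\|+\varepsilon^{1/2}\|Z^\gamma f\|_{H^1}\big).$$
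To treat all orders at once, we use the formal power series
$$[f]_B=\sum_\gamma\frac{r^{|\gamma|}}{|\gamma|!}\|Z^\gamma f\|_B,\qquad [f]=[f]_{L^2},\qquad \langle f\rangle_\varepsilon=\varepsilon^{-1/2}[f]+\varepsilon^{1/2}[f]_{H^1}.$$
Write $F\ll G$ for termwise inequality of series. Write $F\preceq G$ if $F\ll\Phi G$ for a nonnegative series $\Phi$ independent of $\alpha,\nu,\varepsilon$ and of the functions being estimated. **When $\partial\Omega$ is analytic, $\Phi$ is required to converge near $r=0$.** In either case, $[f]\preceq[h]$ implies $\|f\|_k\le C_k\|h\|_k$ for all $k$.

Put $F^+=F+\partial_rF$ and $\Lambda=1+\partial_r+\partial_r^2+\partial_r^3$. Both operations preserve $\preceq$, and $\sum_i[Z_if]_B=\partial_r[f]_B$. Induction on the order of the terms gives the absorption rule
$$F\ll G+r\Phi F\quad\Longrightarrow\quad F\ll(1-r\Phi)^{-1}G.\tag{2.8}$$

We need one commutation formula. Suppose $T_i$ and $T_i'$ each differ from $Z_i$ by a matrix of coefficients, and let $Q$ be a differential operator with coefficient entries. Set $Q_\emptyset=Q$ and $Q_{i\beta}=T_i'Q_\beta-Q_\beta T_i$. By induction,
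$$T'^{\gamma}Q=\sum_{\beta\subset\gamma}Q_\beta\,T^{\gamma\setminus\beta},\tag{2.9}$$
where the sum runs over all subsets of the positions in $\gamma$.

The order of $Q_\beta$ is at most that of $Q$. Its coefficients arise from those of $Q$ by applying $|\beta|$ first-order operators from a fixed finite list. In the analytic case, Cauchy's estimates on nested complex neighborhoods bound them by $C^{|\beta|+1}|\beta|!$ in any fixed $C^k$ norm. Also, each pair of words $(\beta,\beta')$ occurs as $(\beta,\gamma\setminus\beta)$ exactly $\binom{|\beta|+|\beta'|}{|\beta|}$ times. Sums of the form (2.9) therefore turn into products of series.

The main examples are the Lie derivatives
$$L_if=Z_if-f\cdot\nabla X_i,\qquad K_if=Z_if+(\nabla X_i)^Tf.$$
The operator $L_i$ preserves zero divergence, tangency to the wall, and the no-slip condition. By (1.3) and a direct computation,
$$K_i\nabla\pi=\nabla Z_i\pi,\qquad \operatorname{curl}K_if=L_i\operatorname{curl}f.\tag{2.10}$$

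**Lemma 2.2.**

(a) *For $B=H^k$ or $W^{k,\infty}$, replacing $Z_i$ by $T_i$ in $[f]_B$ gives a series equivalent under $\preceq$. Moreover $[f]_{H^{k+1}}$ is equivalent to $[f]_{H^k}+[\nabla f]_{H^k}$, and likewise for $W^{k,\infty}$.*

(b) *If $f\in H$, then $[f_N/\rho]_B\preceq[f]_B^+$ for $B=L^2,H^1,L^\infty$.*

(c) *Uniformly in $\varepsilon$, we have $\|f\|_{L^\infty}\le C|f|_{2,\varepsilon}$ and $\Lambda[fh]\ll C\,\Lambda\langle f\rangle_\varepsilon\,\Lambda[h]$.*

*Proof.* For (a), use (2.9) with $Q=\mathrm{Id}$ in both directions, together with $\nabla Z^\gamma=K^\gamma\nabla$.

For (b), note that $Z^\gamma(f_N/\rho)=\rho^{-1}T^\gamma f_N$ with $T_i=Z_i-c_i$. Hardy's inequality $\|h/\rho\|_B\le C(\|h\|_B+\|\nabla h\|_B)$ holds in all three spaces when $h|_{\partial\Omega}=0$. Now apply (a) and (2.7).

For (c), localize to charts $(y,s)\in\mathbb R^2\times\mathbb R_+$. The inequality $\sup_s\|f\|_{L^2_y}^2\le2\|f\|\|\partial_sf\|$ and the embedding $H^2(\mathbb R^2)\subset L^\infty$ give
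$$\|f\|_{L^\infty}\le C|f|_{2,\varepsilon},\qquad \|fh\|\le C|f|_{0,\varepsilon}\|h\|_2.$$
In a product carrying at most three derivatives, one factor carries at most one. Hence $\|fh\|_3\le C|f|_{3,\varepsilon}\|h\|_3$. The series $\Lambda[\cdot]$ and $\Lambda\langle\cdot\rangle_\varepsilon$ are exactly those built on the norms $\|\cdot\|_3$ and $|\cdot|_{3,\varepsilon}$, so Leibniz's rule concludes. ∎

The next lemma is where (1.3) does its work.

**Lemma 2.3.** *Let $v\in H$, $u=Rv$ and $\alpha\le\varepsilon\le1$. Then*
$$[u]+\alpha[\nabla u]\preceq[v],\qquad \langle u-v\rangle_\alpha+\langle\alpha\nabla u\rangle_\alpha\preceq\langle v\rangle_\varepsilon.\tag{2.11}$$
*In particular,*
$$\|Rv\|_{k,\infty}+\alpha\|\nabla Rv\|_{k,\infty}\le C_k|v|_{k+2,\varepsilon}.\tag{2.12}$$

*Proof.* Write $e(u,v)=\|u-v\|+\alpha\|u\|_{H^1}+\alpha^2\|u\|_{H^2}$.

*Step 1.* Since $v-u=\alpha^2Au$,
$$\kappa^2:=\|u-v\|^2+\alpha^2\|\nabla u\|^2=(v-u,v)=-\alpha^2(\Delta u,v).$$
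Thus $\kappa\le\|v\|$. By (2.1), $e(u,v)\le C\kappa$ and $\|\nabla u\|_{L^2(\partial\Omega)}\le C\alpha^{-3/2}\kappa$. Green's formula then gives $\kappa\le\alpha\|\nabla v\|+C\alpha^{1/2}\|v\|_{L^2(\partial\Omega)}$. Hence
$$e(Rv,v)\le C\min\big\{\|v\|,\ \alpha^{1/2}|v|_{0,\varepsilon}\big\}.\tag{2.13}$$

*Step 2.* We have $(u-v)-\alpha^2\Delta u=\nabla\pi$ for some $\pi$. Apply $K^\gamma$. By (2.9) and (2.10),
$$L^\gamma(u-v)-\alpha^2\Delta L^\gamma u+F_\gamma=\nabla Z^\gamma\pi,$$
$$F_\gamma=\sum_{\emptyset\ne\beta\subset\gamma}\Big(\mathrm{Id}_\beta L^{\gamma\setminus\beta}(u-v)-\alpha^2\Delta_\beta L^{\gamma\setminus\beta}u\Big).$$
Since $L^\gamma u\in D(A)$ and $L^\gamma v\in H$, projection gives $L^\gamma u=R(L^\gamma v-\mathcal PF_\gamma)$. By (2.13),
$$e(L^\gamma u,L^\gamma v)\le e(RL^\gamma v,L^\gamma v)+C\|F_\gamma\|.$$
Let $\mathcal E=\sum_\gamma e(L^\gamma u,L^\gamma v)\,r^{|\gamma|}/|\gamma|!$. The corresponding series of the $\|F_\gamma\|$ is $\ll r\Phi\mathcal E$. By (2.8), (2.13) and Lemma 2.2(a), we get $\mathcal E\preceq[v]$ and $\mathcal E\preceq\alpha^{1/2}\langle v\rangle_\varepsilon$. These imply (2.11).

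Finally, (2.12) follows by applying Lemma 2.2(c) to $v$ with parameter $\varepsilon$, and to $u-v$ and $\alpha\nabla u$ with parameter $\alpha$. ∎

**Lemma 2.4.** *Every smooth $v\in H$ is the curl of a smooth field vanishing on $\partial\Omega$. Moreover,*
$$[v]_{H^1}\preceq[\operatorname{curl}v],\qquad [v]\preceq[\rho\operatorname{curl}v].$$

*Proof.* As $\Omega$ is simply connected, $v=\operatorname{curl}\psi_0$ for a smooth $\psi_0$ normal to the wall, with $\|\psi_0\|_{H^1}\le C\|v\|$ [1]. Let $\zeta$ be the biharmonic function that vanishes on the wall and whose normal derivative is the normal component of $\psi_0$. Then $\psi=\psi_0-\nabla\zeta$ vanishes on the wall, and $\|\psi\|_{H^1}\le C\|v\|$. Since $\|v\|^2=(\operatorname{curl}v,\psi)$, Hardy's inequality gives $\|v\|\le C\|\rho\operatorname{curl}v\|$.

Apply this estimate and (2.1) to $\mathcal PK^\gamma v$, whose curl is $L^\gamma\operatorname{curl}v$. By (2.9),
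$$L^\gamma v=\mathcal PK^\gamma v-\mathcal P\sum_{\emptyset\ne\beta\subset\gamma}\mathrm{Id}_\beta L^{\gamma\setminus\beta}v.$$
The sum is absorbed by (2.8), because $\mathcal P$ is bounded on $L^2$ and $H^1$. The weight passes through the derivatives because $\rho L_i=(L_i-c_i)\rho$. ∎

## 3. Uniform Existence in Three Dimensions

Let $n=3$ and $\bar\omega=\operatorname{curl}\bar u$. In two different cases, we prove existence on a fixed time interval together with the uniform bounds
$$\|u(t)-\bar u(t)\|+\alpha\|\nabla u(t)\|\le C\alpha^{1/2},\qquad \|u(t)\|_{L^\infty}\le C.\tag{3.1}$$

### 3.1. Analytic case

**Theorem 3.1 (Analytic data).** *Let $\partial\Omega$ be analytic, let $u_0\in H$ be analytic on $\overline\Omega$, and let $C_0\ge0$. There are $T_0,C>0$ such that, for all $0<\alpha\le1$ and $0\le\nu\le C_0\alpha^2$, the smooth solution of (1.1)–(1.2) with $u_0^\alpha=Ru_0$ exists on $[0,T_0]$ and satisfies (3.1).*

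*Proof.* By [2, 12], on some interval $[0,T]$ the smooth solution $\bar u(t)$ extends holomorphically, with a uniform bound, to a fixed complex neighborhood of $\overline\Omega$. In this proof the series $\Phi$ may depend on $\bar u$ and $C_0$, but not on $t$.

*Step 1.* Put $\tilde v=v-\bar u$ and $b=R\bar u-\bar u$. Then (2.2) reads
$$\partial_t\tilde v=F_0+F_1\tilde v+F_2(\tilde v,\tilde v),\qquad\tilde v(0)=0,\tag{3.2}$$
where
$$F_0=\mathcal B(b,\bar u)+\lambda b,\qquad F_2(f,h)=\mathcal B(Rf,h),$$
$$F_1f=\mathcal B(\bar u+b,f)+\mathcal B(Rf,\bar u)+\lambda(Rf-f).$$
We choose a norm that allows vorticity of size $1/\alpha$ in a layer of width $\alpha$:
$$[h]_*=\alpha^{-1/2}\Lambda[\rho h]+\alpha^{1/2}\Lambda[h],\qquad \{f\}=[\operatorname{curl}f]_*,\qquad W(f)=\Lambda\langle f\rangle_\alpha.$$
Lemma 2.2 gives
$$[fh]_*\preceq W(f)[h]_*,\qquad [Z_ih]_*\preceq[h]_*^+,\qquad [f]_*+[\nabla f]_*\preceq W(f)^+.\tag{3.3}$$
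For $f\in H$, Lemmas 2.3 and 2.4 give
$$W(Rf)\preceq W(f)\preceq\{f\},\qquad W(b)\preceq\Lambda\langle\bar u\rangle_1\preceq1.\tag{3.4}$$

*Step 2.* We claim that, for smooth $w,f\in H$,
$$\{\mathcal B(w,f)\}\preceq W(w)^+\{f\}^+.\tag{3.5}$$
Let $h=\operatorname{curl}f$, so that $\operatorname{curl}\mathcal B(w,f)=h\cdot\nabla w-w\cdot\nabla h$.

By (2.6), $w\cdot\nabla h$ is a combination of products of $w$ or $w_N/\rho$ with the $Z_ih$. Lemma 2.2(b) gives $W(w_N/\rho)\preceq W(w)^+$, so (3.3) bounds these products as required.

Next,
$$h\cdot\nabla w=\sum_i\ell_i(h)Z_iw+g\,h_N\,N\cdot\nabla w.$$
The sum is controlled by $W(w)^+[h]_*$. In the last term we treat $h_N$ as the multiplier. By (2.7) and (3.4), $W(h_N)\preceq W(f)^+\preceq\{f\}^+$, while $[\nabla w]_*\preceq W(w)^+$. This proves (3.5).

The $L^\infty$ series of $\bar u$, $\bar u_N/\rho$, $\nabla\bar u$ and $\nabla\bar\omega$ have a common convergent majorant. Thus (2.6), (3.3) and Leibniz's rule also give
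$$\{\mathcal B(\bar u,f)\}\preceq\{f\}^+,\qquad \{\mathcal B(w,\bar u)\}+\{w\}\preceq W(w)^+.$$
Since $\lambda\le C_0$, there is a single convergent series $\Phi$ such that
$$\{F_0\}\ll\Phi,\qquad\{F_1f\}\ll\Phi\{f\}^+,\qquad\{F_2(f,h)\}\ll\Phi\{f\}^+\{h\}^+.\tag{3.6}$$

*Step 3.* Define smooth fields in $H$ by
$$\tilde v_1=\int_0^tF_0,\qquad \tilde v_{k+1}=\int_0^t\Big(F_1\tilde v_k+\sum_{j=1}^{k-1}F_2(\tilde v_j,\tilde v_{k-j})\Big).$$
By the classical Cauchy–Kovalevskaya theorem, the scalar problem
$$\partial_t\Psi=\Phi(r)\big(1+\Psi^++(\Psi^+)^2\big),\qquad\Psi(0,r)=0$$
has a solution $\Psi=\sum_{k\ge1}t^k\Psi_k(r)$, convergent for small $r$ and $|t|\le T_0\le T$. Here $T_0$ is independent of $\alpha$ and $\nu$. Induction using (3.6) shows that $\{\tilde v_k(t)\}\ll t^k\Psi_k$.

Evaluating at $r=0$ and using (3.4), we obtain
$$\sum_k\sup_{[0,T_0]}|\tilde v_k|_{3,\alpha}\le C.$$
In particular, $\tilde v=\sum_k\tilde v_k$ converges absolutely in $C([0,T_0];H^1)$. For fixed $\alpha$, the maps $F_1,F_2$ are continuous from $H\cap H^1$ to $H$, so $\tilde v$ solves (3.2). By the local theory, $v=\bar u+\tilde v$ is the unique smooth solution. Finally, (3.1) follows from (2.12) and (2.13), applied to $\bar u$ with $\varepsilon=1$ and to each $\tilde v_k$ with $\varepsilon=\alpha$. ∎

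### 3.2. Non-analytic case: vorticity tangent to the wall

Now $\partial\Omega$ is only smooth. Introduce the weights
$$\theta=\rho+\alpha,\qquad\sigma=\frac{\alpha^2+\rho^2}{\alpha+\rho^2}.$$
They satisfy $\alpha\le\sigma\le1$ and $\theta\le C\sigma$. Since $Z_i\rho=c_i\rho$, all conormal derivatives of positive order of $\log\theta$ and $\log\sigma$ are bounded uniformly in $\alpha$. We may therefore move these weights through conormal derivatives.

**Definition 3.2.** A family $u_0^\alpha=Rv_0^\alpha$, with $v_0^\alpha\in H$ smooth, is *admissible* for $u_0$ if $q_0=\operatorname{curl}v_0^\alpha$ satisfies, uniformly in $\alpha$,
$$\|v_0^\alpha-u_0\|\le C\alpha^{1/2},\qquad\Big\|\frac{q_0}\sigma\Big\|_{8,\infty}+\Big\|\frac{(q_0)_N}{\theta\sigma}\Big\|_{8,\infty}\le C.$$

**Theorem 3.3 (Tangent vorticity).** *Let $\bar u$ be a smooth Euler solution on $[0,T]\times\overline\Omega$, with $\operatorname{curl}u_0$ tangent to $\partial\Omega$.*

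1. *Admissible families exist. If $\operatorname{curl}u_0$ vanishes on $\partial\Omega$, then $u_0^\alpha=Ru_0$ is admissible.*
2. *For every admissible family and every $C_0\ge0$, there is $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$ and $0\le\nu\le C_0\alpha^4$, the smooth solution of (1.1)–(1.2) exists on all of $[0,T]$ and satisfies (3.1).*

*Proof of 1.* Write $\bar\omega_0=\operatorname{curl}u_0$. If $\bar\omega_0$ vanishes on the wall, then $\bar\omega_0=\rho h$ with $h$ smooth. The condition $\operatorname{div}\bar\omega_0=0$ gives $(\bar\omega_0)_N=-\rho^2\operatorname{div}h$, so $v_0^\alpha=u_0$ is admissible.

In general $\bar\omega_0\in H$. By Lemma 2.4, $\bar\omega_0=\operatorname{curl}\psi$ with $\psi|_{\partial\Omega}=0$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $s=\rho/\sqrt\alpha$, set
$$v_0^\alpha=u_0-\mathcal P\big(\chi(s)\psi\big).$$
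Then $\|v_0^\alpha-u_0\|\le C\alpha^{3/4}$, and
$$q_0=(1-\chi(s))\bar\omega_0-s\chi'(s)\,N\times(\psi/\rho).$$
Both $q_0$ and $(q_0)_N/\rho=(1-\chi(s))(\bar\omega_0)_N/\rho$ have uniformly bounded conormal derivatives. They are supported where $\sigma\ge1/2$, so the family is admissible.

*Proof of 2.* Let $M=2+C_6\sup_t|\bar u(t)|_{8,1}$, with $C_6$ from (2.12). Suppose that the solution exists on $[0,T_1]\subset[0,T]$ and satisfies there
$$\|u\|_{6,\infty}+\alpha\|\nabla u\|_{6,\infty}\le M.\tag{3.7}$$
We shall improve $M$ to $M-1$. The constants below may depend on $M$, but not on $\alpha,\nu,T_1$.

By (2.6), $u\cdot\nabla=\sum_iU_iZ_i$, with $U$ linear in $(u,u_N/\rho)$. By Lemma 2.2(b),
$$\|U\|_{5,\infty}+\|u_N/\rho\|_{5,\infty}\le C,\qquad\|U\|_8\le C\|u\|_9.$$
The brackets $[Z_i,Z_j]$ are tangent to the wall, so they are combinations of the $Z_l$. Hence $[Z^\gamma,u\cdot\nabla]f$ is a combination of terms
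$$Z^\beta U\,Z^{\beta'}f,\qquad|\beta|+|\beta'|\le|\gamma|+1,\quad1\le|\beta'|\le|\gamma|.\tag{3.8}$$
With $D_t=\partial_t+u\cdot\nabla$, equation (2.3) gives, for any function $\varphi(x)$,
$$(D_t+\lambda)(q\cdot\nabla\varphi)=q\cdot\nabla(u\cdot\nabla\varphi)+\lambda\,\omega\cdot\nabla\varphi.\tag{3.9}$$

*Step 1.* We show that $q$ stays small near the wall. Let $G=\sigma^{-1}(q,\,q_N/\theta)$. Taking $\varphi=x_j$ and $\varphi=\log\theta$ in (3.9), we get
$$(D_t+\lambda+u\cdot\nabla\log\sigma)G=\frac q\sigma\cdot\nabla\Big(u,\frac{u_N}\theta\Big)+\frac\lambda\sigma\Big(\omega,\frac{\omega_N}\theta\Big).$$
By (2.6), the first term on the right is a matrix times $G$. The entries of this matrix are combinations of
$$Z_iu,\qquad Z_i(u_N/\theta),\qquad\theta\nabla u,\qquad\theta\nabla(u_N/\theta)=\nabla u_N-(u_N/\theta)N.$$
By (2.7) and (3.7), these are bounded in $\|\cdot\|_{4,\infty}$, as is $u\cdot\nabla\log\sigma$. In the same norm, the last term is at most $C\lambda\alpha^{-2}\le C$. Apply $Z^\gamma$ with $|\gamma|\le4$, use (3.8), and integrate along trajectories. Gronwall's inequality yields
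$$\|q/\sigma\|_{4,\infty}+\|q_N/(\theta\sigma)\|_{4,\infty}\le C.\tag{3.10}$$

*Step 2.* We claim that
$$\sigma|\nabla u|\le C.\tag{3.11}$$
Where $\rho\le\alpha$ we have $\sigma\le2\alpha$, and (3.7) suffices.

Let $\rho(x)>\alpha$. Choose a ball $B$ with center $x$ and radius $d=c\rho(x)$ on which $\rho\ge\rho(x)/2$. By (3.7), $\sup_B|\omega|\le C/\rho(x)$. Since $\omega-\alpha^2\Delta\omega=q$, the maximum principle bounds each $|\omega_j(y)|$ on $B$ by
$$\|q\|_{L^\infty}+d^{-2}\big(|y-x|^2+6\alpha^2\big)\sup_B|\omega|.$$
With (2.7) and (3.10), this gives $|\nabla u(x)|\le C(1+\alpha^2/\rho^3)$. Here $\sigma\le\min(1,2\rho^2/\alpha)$, so (3.11) follows.

*Step 3.* Let $\eta=q_N/\sigma$ and $Y^2=\sum_{|\gamma|\le8}\big(\|Z^\gamma q\|^2+\|Z^\gamma\eta\|^2\big)$. By Lemmas 2.3 and 2.4 and by (2.7),
$$\|v\|_9+\|\nabla v\|_8+\|u\|_9+\|U\|_8+\|\theta\nabla u\|_8+\|\nabla u_N\|_8\le CY.\tag{3.12}$$
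By (3.9) and (2.6),
$$(D_t+\lambda)q=\sum_i\ell_i(q)Z_iu+I_1+\lambda\omega,$$
$$(D_t+\lambda)\eta=I_2+g\,\eta\,N\cdot\nabla u_N-\eta\,u\cdot\nabla\log\sigma+\lambda\omega_N/\sigma,$$
where
$$I_1=g\,q_N\,N\cdot\nabla u,\qquad I_2=\sigma^{-1}\sum_i\ell_i(q)Z_iu_N.$$

Apply $Z^\gamma$ with $|\gamma|\le8$. The viscous sources are bounded in $L^2$ by $C\lambda\alpha^{-1}Y$. Consider the commutators (3.8) and all products other than $I_1,I_2$. In each term, one factor carries at most four conormal derivatives and is bounded by (3.7) or (3.10). The other factor is at most $CY$ in $L^2$.

The expression $Z^\gamma I_2$ is bounded by terms $C\sigma^{-1}|Z^\beta q||Z^{\beta'}u_N|$, with $|\beta|\le8$ and $|\beta|+|\beta'|\le9$. If $|\beta|\le4$, then $|Z^\beta q|\le C\sigma$. Otherwise $|\beta'|\le4$, and $|Z^{\beta'}u_N|\le C\rho\le C\sigma$. Hence $\|I_2\|_8\le CY$.

The expression $Z^\gamma I_1$ consists of terms $Z^\beta q_N\,Z^{\beta'}\nabla u$ with $|\beta|+|\beta'|\le8$. There are three cases.

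- If $|\beta|\le4$, use $|Z^\beta q_N|\le C\theta$ and (3.12).
- If $|\beta|=8$, use $\|\sigma^{-1}Z^\beta q_N\|\le CY$ and (3.11).
- If $5\le|\beta|\le7$, then $|Z^{\beta'}\nabla u|\le C/\theta$. Since $\sigma\le5\alpha$ where $\rho\le2\alpha$, Hardy's inequality for $(1-\chi(\rho/\alpha))f$ gives
$$\|f/\theta\|\le C\big(\|f\|_{H^1}+\|f/\sigma\|\big).$$
Take $f=Z^\beta q_N$. As $\operatorname{div}q=0$, (2.7) gives $\|f\|_{H^1}\le C\|q\|_8$. Thus $\|f/\theta\|\le CY$.

The energy estimate now reads $\frac d{dt}Y^2\le CY^2$. Therefore $Y\le C$ on $[0,T_1]$.

*Step 4.* In Lemma 2.1 we have $S\le C\alpha^2$ and $\tau^2\le C\alpha$. Admissibility and (2.13) give $E(0)\le C\alpha$. Thus (3.1) holds on $[0,T_1]$.

Let $\tilde v=v-\bar u$. By (3.1), (2.13) and (3.12),
$$\|\tilde v\|\le C\alpha^{1/2},\qquad\|\tilde v\|_9+\|\nabla\tilde v\|_8\le C.\tag{3.13}$$
The $Z_i$ are skew-symmetric, so $\|f\|_k^2\le C\|f\|_{k-1}\|f\|_{k+1}$. Hence $\|\tilde v\|_8\le C\alpha^{1/18}$. Apply (2.12) to $\bar u$ with $\varepsilon=1$, and to $\tilde v$ with $\varepsilon=\alpha^{1/18}$. For small $\alpha$ this gives
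$$\|u\|_{6,\infty}+\alpha\|\nabla u\|_{6,\infty}\le M-2+C\alpha^{1/36}\le M-1.$$

At $t=0$, (3.13) follows directly from admissibility and Lemma 2.4, so the improved bound holds initially. By continuity, (3.7) persists on $[0,T]\cap[0,T^*)$. There $\|v\|_{H^1}\le CY\le C$, and hence $T^*>T$. ∎

**Remark 1.** The rate in (3.1) is sharp whenever the Euler flow slips. For $w=u-\bar u$, (2.1) and (3.1) give
$$\|\bar u\|_{L^2(\partial\Omega)}^2\le C\|w\|\|w\|_{H^1}\le C\alpha^{-1/2}\|w\|.$$

**Remark 2.** Vorticity of size one at the wall can make the layer linearly unstable. Let $\nu=0$ in the channel $\mathbb T^2\times(0,1)$, with coordinates $(x,y,z)$. The flow $v=(1+z,0,0)$, $u=(U(z),0,0)$ is steady, where $U-\alpha^2U''=1+z$ and $U(0)=U(1)=0$. For small $\alpha$, we have $U'\ge c/\alpha$ on $(0,\alpha)$.

Put $\mathcal G=1-\alpha^2\Delta$. For $x$-independent perturbations $(a,-\partial_z\psi,\partial_y\psi)$ of $u$, the linearized equations are
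$$\partial_t\mathcal Ga=-\partial_y\psi,\qquad\partial_t\mathcal G\Delta\psi=\partial_ya-U'\partial_y\mathcal Ga.$$
Modes proportional to $e^{\mu t+iky}$ solve a self-adjoint eigenvalue problem, whose top eigenvalue is
$$\mu^2=\max_\psi\ k^2\,\frac{(U'\psi,\psi)-(\mathcal G^{-1}\psi,\psi)}{\|\nabla\psi\|^2+\alpha^2\|\Delta\psi\|^2}.$$
Here $\mathcal G^{-1}$ is the Dirichlet inverse, and $\psi\in e^{iky}H^2_0(0,1)$. Take $k=\lfloor1/\alpha\rfloor$ and a bump function rescaled to $(0,\alpha)$. This gives $\mu\ge c\alpha^{-1/2}$. The mechanism is that of the Craik–Leibovich instability [13], and it is the reason for the weight $\sigma$ in Definition 3.2.

## 4. Improved Convergence in Two Dimensions

Let $n=2$, $T>0$ and $u_0\in H\cap H^3$. We impose the hypotheses of [16, 17] on the data $u_0^\alpha\in D(A)\cap H^3$:
$$\|u_0^\alpha-u_0\|+\alpha\|\nabla u_0^\alpha\|\to0,\qquad\|u_0^\alpha\|_{H^3}=O(\alpha^{-3}).\tag{4.1}$$
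They imply that $E(0)\to0$ and that $\alpha\|q(0)\|$ is bounded.

### 4.1. Non-critical case: $\nu=o(\alpha)$

**Theorem 4.1 (Unconditional convergence).** *Assume (4.1). If $\alpha\to0$ and $\nu/\alpha\to0$, then $u\to\bar u$ in $C([0,T];L^2)$. For $u_0^\alpha=Ru_0$,*
$$\sup_{[0,T]}\big(\|u-\bar u\|^2+\alpha^2\|\nabla u\|^2\big)+\nu\int_0^T\|\nabla u\|^2\le C\Big(\alpha+\frac\nu\alpha\Big).$$

*Proof.* The velocity is Lipschitz, so (2.3) gives
$$\alpha^2\frac d{dt}\|q\|^2+\nu\|q\|^2\le\nu\|\omega\|^2=\nu\|\nabla u\|^2.$$
We keep the damping term when integrating, and obtain $S\le2\alpha^2\|q(0)\|^2+2E(T)$. Lemma 2.1 and Young's inequality yield
$$E(T)\le C\big(E(0)+\tau^2+\tau\alpha\|q(0)\|\big),$$
which tends to zero. If $u_0^\alpha=Ru_0$, then $q(0)=\operatorname{curl}u_0$. Moreover $E(0)\le C\alpha$ by (2.13), whose proof is the same for $n=2$. ∎

### 4.2. Critical case: $\alpha=O(\nu)$

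Here the filter length is at most comparable to the width of Kato's layer, and we recover the criterion known for the Navier–Stokes equations. Fix $c>0$, let $d$ be the distance to $\partial\Omega$, and put
$$\Gamma=\{d<c\nu\},\qquad\mathcal K=\nu\int_0^T\|\nabla u\|_{L^2(\Gamma)}^2.$$

**Theorem 4.2 (Kato's criterion in all regimes).** *Assume (4.1), and let $(\alpha,\nu)\to(0,0)$ along any sequence. Then $u\to\bar u$ in $C([0,T];L^2)$ if and only if $\mathcal K\to0$.*

*Proof.* The energy identity is
$$\|u(t)\|^2+\alpha^2\|\nabla u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2=\|u_0^\alpha\|^2+\alpha^2\|\nabla u_0^\alpha\|^2.\tag{4.2}$$
Since $\|\bar u(T)\|=\|u_0\|$, convergence implies $\mathcal K\to0$.

Conversely, let $\mathcal K\to0$. By passing to subsequences and using Theorem 4.1, we may assume $\alpha\le C\nu$. Let $\bar\psi$ be the stream function of $\bar u$ that vanishes on the wall. Kato's corrector $z=\nabla^\perp\big(\chi(2d/(c\nu))\bar\psi\big)$ is supported in $\overline\Gamma$ and satisfies
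$$\|z\|+\|\partial_tz\|\le C\nu^{1/2},\qquad\|\nabla z\|+\|\nabla\partial_tz\|\le C\nu^{-1/2},$$
$$|\nabla z|\le C\nu^{-1},\qquad|\nabla^2z|\le C\nu^{-2}+C|\nabla^2\bar u|.$$

Use this $z$ in (2.4). Now $\phi=\bar u-z$ vanishes on the wall, so Green's formula has no boundary terms. By (4.2), the quantities $(u,z)$, $(u,\partial_tz)$, $\alpha^2(\Delta u,\phi)$ and $\alpha^2(\Delta u,\partial_t\phi)$ are all $O(\nu^{1/2})$. Likewise,
$$\nu\int_0^T|(\Delta u,\phi)|\le C\big(\nu^{1/2}+\mathcal K^{1/2}\big).$$
Poincaré's inequality gives $\|u\|_{L^2(\Gamma)}\le C\nu\|\nabla u\|_{L^2(\Gamma)}$. Together with (2.5), it yields
$$|(u,u\cdot\nabla z)|+\alpha^2|J|\le C\alpha^2\|\nabla u\|^2+C\Big(\nu+\frac{\alpha^2}\nu\Big)\|\nabla u\|_{L^2(\Gamma)}^2.$$
Since $\alpha^2/\nu\le C\nu$, Gronwall's inequality gives
$$E(T)\le C\big(E(0)+\nu^{1/2}+\mathcal K^{1/2}+\mathcal K\big)\to0.\qquad∎$$
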